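\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{con}[te]{Conjecture}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Ac{{\mathcal A}}
\def\Dc{{\mathcal D}}
\def\Ec{{\mathcal E}}
\def\Ic{{\mathcal I}}
\def\Mc{{\mathcal M}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Sharp moments on small boxes]{Sharp moments on small boxes for exponential sums associated with nondegenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $N^\epsilon$, the largest $L^p$ moments on small boxes of exponential sums with bounded coefficients along nondegenerate curves in $\R^4$, for every $p\ge2$. This proves Demeter's square root cancellation conjectures for general curves, extends them from $p\le 12$ to $p\le 18$, and gives the correct bound for $p<11$. We deduce this from a theorem that holds in all dimensions, for boxes with any number of short sides. The only deep input is $l^2$ decoupling in lower dimensions.
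\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_3,\phi_4$ be real valued $C^5$ functions on $[\frac12,1]$ for which the curve $(t,t^2,\phi_3(t),\phi_4(t))$ is nondegenerate, that is,
\begin{equation}\label{tors}
\phi_3^{(3)}(t)\phi_4^{(4)}(t)-\phi_3^{(4)}(t)\phi_4^{(3)}(t)\ne0,\qquad t\in[\tfrac12,1].
\end{equation}
Given an integer $N\ge2$ and coefficients $a=(a_n)$, put $e(z)=e^{2\pi iz}$ and
$$\Ec_{a,N}(x)=\sum_{N/2\le n\le N}a_ne\big(nx_1+n^2x_2+\phi_3(\tfrac nN)x_3+\phi_4(\tfrac nN)x_4\big).$$
We study these sums on $[0,1]^2\times\omega_3\times\omega_4$, where $\omega_3=[0,N^\alpha]$ and $\omega_4=[0,N^\beta]$. Demeter \cite[Conjectures 1.1 and 8.1]{De} proposed the following, for real analytic $\phi_3,\phi_4$ that satisfy a two point version of \eqref{tors} and the further condition $\phi_3^{(3)}\ne0$ on $[\frac12,1]$.

\begin{con}\label{conj}
Let $11\le p\le12$, $\alpha\ge\beta\ge0$ and $\alpha+\beta=\frac p2-3$. If $a_n=1$ for all $n$, then
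\begin{equation}\label{sqrt}
\int_{[0,1]^2\times\omega_3\times\omega_4}|\Ec_{a,N}(x)|^pdx\lesssim_\epsilon N^{p-3+\epsilon}.
\end{equation}
\end{con}

As usual, $X\lesssim Y$ means $X\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. Implicit constants may depend on the dimension, the Lebesgue exponents and the curve, but not on $N$, the box or the coefficients.

For $p=12$, the case $\alpha=3$ is the cubic Vinogradov Mean Value Theorem \cite{Wo,BDG}. The case $\alpha=2$ is the estimate behind Bourgain's bound \cite{Bo} for the zeta function, and the main theorem of \cite{De} covers $\frac32\le\alpha\le2$. It is also shown in \cite{De} that square root cancellation can fail when $p<11$ and $\beta>0$.

Later progress concerns the moment curve. Glidewell \cite{Gl} proved \eqref{sqrt} for $\phi_k(t)=t^k$ and $|a_n|\le1$, when $11\le p\le14$, $2\le\alpha\le3$, $0<\beta\le1$ and $\alpha+\beta=\frac p2-3$. Fang, Fang, Guo and He \cite{FFGH} then proved Conjecture \ref{conj} for $\phi_k(t)=t^k$. They use Poisson summation, and their result is for constant coefficients and for boxes on which $x_3,x_4\ge0$. For Weyl sums on boxes with only \emph{one} short side, sharp bounds were obtained in \cite{DGW,GM,MO} in degree three, and by Jeong and Oh \cite{JO} in all higher degrees.

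Our first result settles the four dimensional problem for all curves and all $p\ge 2$. No relation between $p$ and $\alpha+\beta$ is imposed, and $\phi_3^{(3)}$ may vanish.

\begin{te}\label{four}
Assume \eqref{tors}. Let $p\ge2$ and $0\le\beta\le\alpha\le3$, and put
$$\Mc=N^{\frac p2}+N^{p-3-\alpha-\beta}+N^{p-3-\alpha-\frac{\beta(p-7)}4}+N^{p-3-\frac{\alpha(p-4)}3}.$$
Then
$$\Mc\lesssim\sup_{|a_n|\le1}\frac1{N^{\alpha+\beta}}\int_{[0,1]^2\times\omega_3\times\omega_4}|\Ec_{a,N}(x)|^pdx\lesssim_\epsilon N^\epsilon\Mc.$$
\end{te}

For $p\ge11$ the last two terms of $\Mc$ do not exceed the second one. This gives the following.

\begin{co}
Conjecture \ref{conj} is true. Moreover, \eqref{sqrt} holds under \eqref{tors} alone, for all $|a_n|\le1$, whenever $11\le p\le18$, $0\le\beta\le\alpha\le3$ and $\alpha+\beta=\frac p2-3$.
\end{co}

For example, when $\alpha=\beta=2$ there is square root cancellation exactly up to $p=14$. When $p=10$ and $\alpha+\beta=2$ we get $\Mc\sim N^{5+\beta/4}$, so the counterexample in \cite{De} is the worst possible. Our lower bound refers to the supremum over coefficients. Particular sums can be smaller, see \cite[Theorem 1.2]{FFGH}.

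\smallskip

We derive Theorem \ref{four} from a result in $\R^d$. Call a curve $\Phi=(\phi_1,\dots,\phi_d):I\to\R^d$ \emph{admissible}, with constant $A$, if $A^{-1}\le|I|\le1$, $\phi_1(t)=t$, $\|\Phi\|_{C^{d+1}}\le A$ and
$$\big|\det\big(\phi_i^{(j)}(t)\big)_{1\le i,j\le k}\big|\ge A^{-1},\qquad t\in I,\ 1\le k\le d.$$

\begin{te}\label{main}
Let $\Phi:I\to\R^d$ be admissible and let $2\le q\le p<\infty$. Let $\Omega$ be an axis parallel box with side lengths $R_1\ge\dots\ge R_d>0$, and put
$$V(s)=\prod_{i=1}^d\min(R_i,s^{-i}).$$
Then for each $N\ge1$, each $\frac1N$-separated set $T\subset I$ and all complex numbers $a_t$,
$$\frac1{|\Omega|}\int_\Omega\Big|\sum_{t\in T}a_te(x\cdot\Phi(t))\Big|^pdx\lesssim_\epsilon N^\epsilon B\,\|a\|_{l^q}^p,$$
where
\begin{equation}\label{defB}
B=N^{\frac p2-\frac pq}+\max_{\frac1N\le s\le1}(Ns)^{p-\frac pq}\frac{V(s)}{V(1/N)}.
\end{equation}
The implicit constant depends only on $d,p,q,A$ and $\epsilon$.
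\end{te}

The first term of $B$ accounts for square root cancellation, and the second for constructive interference of the frequencies in an arc of length $s$. Section \ref{sfour} shows that both are needed.

Here is a sample consequence for Weyl sums. Let $\mathfrak D$ be an axis parallel box with sides $N^{-\sigma_i}$, $0\le\sigma_i\le i$. Assume that for some $k\ge 0$ we have $\sigma_i=0$ for $i\le k$, and $\sigma_{i+1}\ge\sigma_i+1$ for $k<i<d$. If $p\ge\frac{d(d+1)}2+1$ and $|a_n|\le1$, then
$$\int_{\mathfrak D}\Big|\sum_{n=1}^Na_ne(nx_1+\dots+n^dx_d)\Big|^pdx\lesssim_\epsilon N^\epsilon\big(N^{\frac p2}|\mathfrak D|+N^{p-\frac{d(d+1)}2}\big).$$
Indeed, take $q=p$, $R_i=N^{i-\sigma_i}$ for $i>k$ and, by periodicity, $R_i=N^d$ for $i\le k$. The maximum in \eqref{defB} is then attained at $s=1$. Taking $k=d-1$, with $p\ge 2$ arbitrary, Theorem \ref{main} recovers the exponential sum estimates of \cite{GM,MO,JO} quoted above. We make no sharpness claim for boxes whose rescaled sides are not ordered. These include arithmetic problems of a different nature, such as the moments of $\sum e(n^3x)$.

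\smallskip

The proof follows the high-low method of \cite{GSW,GMW}. As in \cite{GM,MO,Gl}, we pass to a square function by multilinear restriction, and use that the spectrum of its high part lies near a cone. We do not use small cap, square function or wave envelope theorems. Two devices take their place.

The first is Proposition \ref{high}, a bound for the high part that is adapted to the box. It iterates a weighted decoupling inequality, for curves whose dimension drops as the sides of the box become too short. It is a variant of the refined decoupling of Guth, Iosevich, Ou and Wang \cite{GIOW}. See \cite{CLPY} for another weighted formulation, and \cite{MOr,GOS} for uses of refined decoupling in incidence problems. The reduction from cones to curves goes back to Pramanik and Seeger \cite{PS}. The second device is a concave truncation of the square function, which does the job of the wave packet pruning of \cite{GMW} without altering the exponential sum.

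Sections \ref{sdec} and \ref{ssq} contain the preliminaries, and Section \ref{shigh} treats the high part. We prove Theorem \ref{main} in Section \ref{smain} and Theorem \ref{four} in Section \ref{sfour}. Two elementary lemmas are postponed to Section \ref{saux}.

\section{Decoupling and rescaling for nondegenerate curves}\label{sdec}

We need the theorem of Bourgain, Demeter and Guth, in the form given in \cite[Theorem 1.2 and Lemma 3.6]{GLYZ}. It will only be applied with $l\le d-1$.

\begin{te}[\cite{BDG}]\label{bdg}
Let $\Gamma:[0,1]\to\R^l$ satisfy $\|\Gamma\|_{C^{l+1}}\le A$ and $|\det(\Gamma',\dots,\Gamma^{(l)})|\ge A^{-1}$. Split $[0,1]$ into $K$ equal intervals $\tau$, with centers $c_\tau$. If $F_\tau$ has spectrum in
$$\Pi_\tau=\Gamma(c_\tau)+\Big\{\sum_{i=1}^lz_i\Gamma^{(i)}(c_\tau):\ |z_i|\le AK^{-i}\Big\},$$
then
$$\Big\|\sum_\tau F_\tau\Big\|_{L^{l(l+1)}(\R^l)}\lesssim_{A,\epsilon}K^\epsilon\Big(\sum_\tau\|F_\tau\|_{L^{l(l+1)}(\R^l)}^2\Big)^{1/2}.$$
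\end{te}

Let $P_\tau$ be a smooth Fourier multiplier adapted to the double of $\Pi_\tau$, with symbol $1$ on $\Pi_\tau$. The map $(F_\tau)\mapsto\sum P_\tau F_\tau$ has norm $O_\epsilon(K^\epsilon)$ from $l^2(L^{l(l+1)})$ to $L^{l(l+1)}$, and norm $O(1)$ from $l^1(L^\infty)$ to $L^\infty$. By interpolation, for $Q\ge l(l+1)$,
\begin{equation}\label{dec}
\Big\|\sum_\tau F_\tau\Big\|_{Q}\lesssim_\epsilon K^\epsilon\Big(\sum_\tau\|F_\tau\|_Q^m\Big)^{1/m},\qquad\frac1m=1-\frac{l(l+1)}{2Q}.
\end{equation}
In particular, this holds if the spectrum of $F_\tau$ is within $O(K^{-l})$ of $\Gamma(\tau)$.

\smallskip

Now let $\Phi$ be admissible, and let $W(t)$ be the matrix with columns $\Phi'(t),\dots,\Phi^{(d)}(t)$. By Gaussian elimination, there is a unique lower triangular matrix $L(t)$ with unit diagonal such that $L(t)^{-1}W(t)$ is upper triangular. The entries of $L(t)^{\pm1}$ are bounded in terms of $d$ and $A$, and $L(t)e_1=\Phi'(t)$. Let $D_s=\operatorname{diag}(s,\dots,s^d)$. For $\tau=[t_\tau,t_\tau+s]\subset I$ define
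$$M_\tau=L(t_\tau)D_s,\qquad\|x\|_\tau=|M_\tau^Tx|,\qquad\Phi_\tau(t)=M_\tau^{-1}\big(\Phi(t_\tau+st)-\Phi(t_\tau)\big).$$
Note that $\|x\|_\tau\lesssim s|x|$ and $\|e_1\|_\tau=s$. We call $\Phi_\tau$ a rescaling of $\Phi$, and write $L_\tau$ for its matrix $L$.

\begin{lem}\label{resc}
The curve $\Phi_\tau$ is admissible on $[0,1]$, with a constant depending only on $d$ and $A$. If $\theta\subset\tau$ and $t_\theta=t_\tau+s\bar t$, then
\begin{equation}\label{cocycle}
M_\tau^{-1}M_\theta=L_\tau(\bar t)D_{|\theta|/s}.
\end{equation}
Consequently, each rescaling of $\Phi_\tau$ is a rescaling of $\Phi$, and
\begin{equation}\label{norms}
\|x\|_\theta\lesssim\frac{|\theta|}{|\tau|}\|x\|_\tau.
\end{equation}
\end{lem}
\begin{proof}
The $i$th coordinate of $L(t_\tau)^{-1}(\Phi-\Phi(t_\tau))$ vanishes at $t_\tau$, together with its derivatives of order less than $i$. Taylor's formula gives $\|\Phi_\tau\|_{C^{d+1}}\lesssim1$. The first coordinate of $\Phi_\tau(t)$ is $t$. With $t=t_\tau+s\bar t$, the matrix $W$ of $\Phi_\tau$ at $\bar t$ equals
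$$\big[D_s^{-1}L(t_\tau)^{-1}L(t)D_s\big]\big[D_s^{-1}L(t)^{-1}W(t)D_s\big].$$
The first factor is lower triangular with unit diagonal. The second is upper triangular, with the same diagonal as $L(t)^{-1}W(t)$. So the leading minors are those of $W(t)$, and the first factor is $L_\tau(\bar t)$. This gives \eqref{cocycle}, and the last two statements follow from it.
\end{proof}

By rescaling, we may assume in Theorem \ref{main} that $I=[0,1]$. We take $\Omega=\prod[-\frac{R_i}2,\frac{R_i}2]$, since translating the box only modulates the coefficients. As the $R_i$ are nonincreasing and $L^T$ is upper triangular,
\begin{equation}\label{box}
(L(t)^T)^{\pm1}\Omega\subset C\Omega.
\end{equation}
For bounded $F\ge0$ we write
$$\la F\ra=\la F\ra_\Omega=\sup_{y\in\R^d}\frac1{|\Omega|}\int_{y+\Omega}F.$$
The following properties come from Fubini's theorem, covering by translates, and Minkowski's inequality.
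\begin{itemize}
\item[(A1)] $\la F*\nu\ra\le\|\nu\|\la F\ra$ for each finite positive measure $\nu$.
\item[(A2)] $\la F\ra\lesssim\la F*\mu\ra$ for each probability measure $\mu$ supported in $C\Omega$.
\item[(A3)] $\la F\ra_{\Omega'}\lesssim\la F\ra_\Omega\le\frac{|\Omega'|}{|\Omega|}\la F\ra_{\Omega'}$ for each axis parallel box $\Omega'\supset\Omega$.
\item[(A4)] $\la(\sum_iF_i^{1/b})^b\ra\le(\sum_i\la F_i\ra^{1/b})^b$ for $b\ge1$.
\end{itemize}
From now on $b=p/q$, so that $1\le b\le p/2$. We put $\Psi(s)=s^{p-b}V(s)$. Then
$$B=N^{\frac p2-b}+\max_{\frac1N\le s\le1}\frac{\Psi(s)}{\Psi(1/N)}.$$

\section{Truncated square functions}\label{ssq}

Let $K\ge2$ and $J$ be integers. For $0\le j\le J$, let $\Ic_j$ be the partition of $[0,1]$ into intervals of length $K^{-j}$. In Sections \ref{shigh} and \ref{smain} implicit constants may depend on $J$. However, \emph{the exponent $C$ in $K^C$ will only depend on $d,p,q$}.

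Write $f(x)=\sum_{t\in T}a_te(x\cdot\Phi(t))$, and let $f_\theta$ be the part of the sum with $t\in\theta$. Fix $E=d^2+1$ and define
$$w_\theta(x)=|\det M_\theta|(1+\|x\|_\theta)^{-E},\qquad S_\theta=|f_\theta|^2*w_\theta.$$
We say that $u\ge0$ is \emph{$\theta$-moderate} if $u(x+y)\le(1+\|y\|_\theta)^Eu(x)$ for all $x,y$. The function $w_\theta$ is $\theta$-moderate, hence so is $S_\theta$. By Lemma \ref{resc}, $|f_\theta|^2$ has spectrum in $M_\theta B(0,C)$. It is therefore reproduced by a kernel that is $O(w_\theta)$. Using also H\"older's inequality and (A1), we get
\begin{equation}\label{Sprop}
|f_\theta|^2\lesssim S_\theta,\qquad\la S_\theta^{p/2}\ra\lesssim\la|f_\theta|^p\ra.
\end{equation}

Given $0<\Lambda\le\infty$, let
$$\varphi(v)=\min(v,\Lambda\sqrt v),\qquad g_j=\sum_{\theta\in\Ic_j}\varphi(S_\theta),$$
with $\varphi(v)=v$ if $\Lambda=\infty$. The function $\varphi$ is increasing, concave and subadditive, and $\varphi(cv)\le c\varphi(v)$ for $c\ge1$. In particular, $\varphi(S_\theta)$ is $\theta$-moderate. Finally, we introduce averages in the first variable,
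$$\Ac_jF(x)=\int_\R F(x+K^jye_1)(1+|y|)^{-E-2}dy.$$

\begin{lem}\label{low}
There is $C_0=C_0(d,A)\ge1$ such that for all $\Lambda$ and $j<J$,
$$\Ac_{j+1}g_j\le C_0g_{j+1},\qquad g_j\lesssim Kg_{j+1}.$$
\end{lem}
\begin{proof}
Let $\theta\in\Ic_j$, and let $\theta'\in\Ic_{j+1}$ denote its subintervals. We first check that
\begin{equation}\label{ww}
w_\theta*w_{\theta'}\lesssim w_{\theta'}.
\end{equation}
If $\|x\|_{\theta'}\le1$ or $\|y\|_{\theta'}\le\frac12\|x\|_{\theta'}$, then $w_{\theta'}(x-y)\lesssim w_{\theta'}(x)$. Otherwise \eqref{norms} gives $\|y\|_\theta\gtrsim K\|x\|_{\theta'}$, so $w_\theta(y)\lesssim K^{\frac{d(d+1)}2-E}w_{\theta'}(x)\le w_{\theta'}(x)$. Integrating in $y$ proves \eqref{ww}.

The weight $(1+|y|)^{-E-2}$ is comparable to its convolution with a nonnegative Schwartz function with spectrum in $[-\frac12,\frac12]$. For this new weight, the functions $y\mapsto f_{\theta'}(x+K^{j+1}ye_1)$ that come from nonadjacent intervals are orthogonal. Together with \eqref{Sprop} and the fact that $S_{\theta'}$ is $\theta'$-moderate, this gives
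$$\Ac_{j+1}|f_\theta|^2\lesssim\sum_{\theta'}\Ac_{j+1}|f_{\theta'}|^2\lesssim\sum_{\theta'}S_{\theta'}.$$
Convolving with $w_\theta$ and using \eqref{ww}, we find $\Ac_{j+1}S_\theta\lesssim\sum_{\theta'}S_{\theta'}$. Jensen's inequality and subadditivity yield
$$\Ac_{j+1}\varphi(S_\theta)\lesssim\varphi(\Ac_{j+1}S_\theta)\lesssim\sum_{\theta'}\varphi(S_{\theta'}).$$
Summing in $\theta$ proves the first inequality. The second follows from it by keeping only $|y|\le1/K$ in the integral defining $\Ac_{j+1}g_j$.
\end{proof}

\section{An estimate for the high part}\label{shigh}

The next result is the core of the paper. It bounds a sum of moderate functions on the set where the sum is much larger than its average in the $x_1$ direction.

\begin{pr}\label{high}
There is $C_1=C_1(d)\ge1$ with the following property. Let $j<J$ and $\delta=K^{-j}$. For $\theta\in\Ic_j$ let $u_\theta$ be bounded and $\theta$-moderate. Put $u=\sum u_\theta$ and $P=\{u\ge C_1\Ac_{j+1}u\}$. If $r=\frac p2$ or $r=\max(\frac p2,p-d)$, then
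$$\la1_Pu^r\ra\lesssim K^C\max_{\delta\le s\le1}\frac{\Psi(s)}{\Psi(\delta)}\Big(\sum_{\theta\in\Ic_j}\la u_\theta^r\ra^{1/b}\Big)^b.$$
\end{pr}
\begin{proof}
A moderate function is either identically zero or everywhere positive. We discard the zero ones, and ignore intervals that contain no remaining $\theta$. Fix $Q=r+d^2$.

\medskip\noindent
Step 1. Frequency localization. Let $\chi\ge0$ be a Schwartz function with integral $1$ and spectrum in the unit ball. Let $v_\theta$ be the convolution of $u_\theta$ with $|\det M_\theta|\chi(M_\theta^Tx)$. Then $v_\theta\sim u_\theta$, and the spectrum of $v_\theta$ lies in $M_\theta B(0,1)$, where $|\xi_1|\le\delta$.

Let $\psi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Applying the multiplier $\psi(K\xi_1/\delta)$ to $v=\sum v_\theta$ produces a function $v^{lo}$ with $|v^{lo}|\lesssim\Ac_{j+1}u$. If $C_1$ is large enough, then $|v-v^{lo}|\gtrsim u$ on $P$.

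On $[-\delta,\delta]$ we write $1-\psi(K\xi_1/\delta)$ as a sum of $O(K^{d+1})$ bump functions of $\xi_1$. Each is adapted to an interval
$$|\xi_1-\rho|\le K^{-d-1}\delta,\qquad\text{with }\ \frac\delta{2K}\le|\rho|\le2\delta.$$
Fix one of them, and let $h_\theta$ be the result of applying it as a multiplier to $v_\theta$. Define
$$U_\theta(x)=\sup_yu_\theta(x+y)(1+K^{-d-1}\|y\|_\theta)^{-E}.$$
Then $u_\theta\le U_\theta\le K^{(d+1)E}u_\theta$ and
\begin{equation}\label{Umod}
U_\theta(x+y)\le(1+K^{-d-1}\|y\|_\theta)^EU_\theta(x).
\end{equation}
The kernel of our multiplier decays rapidly at scale $K^{d+1}/\delta$ along the $x_1$ axis, so $|h_\theta|\lesssim U_\theta$. For $\sigma\in\Ic_0\cup\dots\cup\Ic_j$ put
$$h_\sigma=\sum_{\theta\subset\sigma}h_\theta,\qquad U_\sigma=\sum_{\theta\subset\sigma}U_\theta,\qquad X_\sigma=|h_\sigma|^QU_\sigma^{r-Q}.$$
At each point of $P$, some bump function gives $|h_{[0,1]}|\gtrsim K^{-d-1}u$, and hence $u^r\lesssim K^CX_{[0,1]}$. So it suffices to bound $\la X_{[0,1]}\ra$ for a fixed bump function. By (A3) we may instead use the averages $\la\cdot\ra'$ associated with $\Omega'=K^{d+1}\Omega$, at the cost of a factor $K^C$.

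\medskip\noindent
Step 2. One decoupling. For $\delta\le s\le1$, let $k(s)$ be the largest $k\in\{2,\dots,d\}$ with $\delta^{-1}s^{1-k}\le R_k$. Let $k(s)=1$ if there is none. Put
$$\kappa(s)=r-b-\frac{k(s)(k(s)-1)}2.$$
Let $\sigma$ have length $s\ge K^{d+1}\delta$, and let $\sigma'$ denote its $K$ children. We claim that
\begin{equation}\label{step}
\la X_\sigma\ra'\lesssim K^{\frac1J+\kappa(s)_+}\Big(\sum_{\sigma'}\big(\la X_{\sigma'}\ra'\big)^{1/b}\Big)^b.
\end{equation}

Write $k=k(s)$. Let $\theta\subset\sigma$, with $t_\theta=t_\sigma+s\bar t$. A point in the spectrum of $h_\theta$ has the form $\xi=M_\theta\zeta$, with $|\zeta|\le1$ and $\xi_1=\delta\zeta_1=\rho(1+O(K^{-d}))$. By \eqref{cocycle} and $L_\sigma(\bar t)e_1=\Phi_\sigma'(\bar t)$,
\begin{equation}\label{spec}
\frac s\rho M_\sigma^{-1}\xi=\frac{\xi_1}\rho\Phi_\sigma'(\bar t)+O\Big(\frac{\delta^2}{s|\rho|}\Big)=\Phi_\sigma'(\bar t)+O(K^{-d}).
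\end{equation}
For $z=(z_2,\dots,z_k)\in\R^{k-1}$ let
$$y(z)=\frac s\rho(M_\sigma^T)^{-1}(0,z_2,\dots,z_k,0,\dots,0).$$
By \eqref{norms} we have $\|y(z)\|_\theta\lesssim K|z|$. Thus \eqref{Umod} gives
\begin{equation}\label{Uz}
(1+K^{-d}|z|)^{-E}\lesssim\frac{U_{\sigma'}(x+y(z))}{U_{\sigma'}(x)}\lesssim(1+K^{-d}|z|)^E,
\end{equation}
and the same holds for $U_\sigma$. For $2\le i\le k$ we have $\delta^{-1}s^{1-i}\le R_k\le R_i$. Combined with \eqref{box}, this shows that
\begin{equation}\label{inside}
y(z)\in C\Omega'\quad\text{for }|z|\le K^d.
\end{equation}

Let $\Gamma$ be the curve in $\R^{k-1}$ formed by the coordinates $2,\dots,k$ of $\Phi_\sigma'$. The determinant $\det(\Gamma',\dots,\Gamma^{(k-1)})$ is the $k$th leading minor for $\Phi_\sigma$, so $\Gamma$ satisfies the hypotheses of Theorem \ref{bdg} uniformly. Let $\eta$ be a Schwartz function on $\R^{k-1}$ with compact spectrum and $|\eta|\ge1$ on the unit ball. Fix $x$. By \eqref{spec}, the spectrum of
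$$z\mapsto h_{\sigma'}(x+y(z))\eta(K^{-d}z)$$
is within $O(K^{-d})$ of the arc of $\Gamma$ corresponding to $\sigma'$. Let $\mu$ be the uniform probability measure on $\{|z|\le K^d\}$, and let $d\nu=K^{-d(k-1)}|\eta(K^{-d}z)|^Qdz$. Applying \eqref{dec} with $l=k-1$ and $\epsilon=1/(QJ)$ gives
\begin{equation}\label{locdec}
\int|h_\sigma(x+y(z))|^Qd\mu\lesssim K^{1/J}\|(H_{\sigma'})\|_{l^m}^Q,
\end{equation}
where
$$H_{\sigma'}^Q=\int|h_{\sigma'}(x+y(z))|^Qd\nu,\qquad\frac Qm=Q-\frac{k(k-1)}2.$$
If $k=1$, we take $y(z)=0$ and $\mu,\nu$ unit point masses. Then \eqref{locdec} is the triangle inequality.

Put $Y_{\sigma'}=H_{\sigma'}^QU_{\sigma'}(x)^{r-Q}$, and define $m'>0$ by $Q/m'=b+Q-r$. Since $H_{\sigma'}=Y_{\sigma'}^{1/Q}U_{\sigma'}(x)^{(Q-r)/Q}$ and $U_\sigma=\sum U_{\sigma'}$, H\"older's inequality gives
$$\|(H_{\sigma'})\|_{l^{m'}}^Q\le\Big(\sum_{\sigma'}Y_{\sigma'}^{1/b}\Big)^bU_\sigma(x)^{Q-r}.$$
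There are at most $K$ terms and $\frac Qm-\frac Q{m'}=\kappa(s)$. Hence $\|(H_{\sigma'})\|_{l^m}^Q\le K^{\kappa(s)_+}\|(H_{\sigma'})\|_{l^{m'}}^Q$. We insert these bounds into \eqref{locdec}, and use \eqref{Uz} on both sides to get
$$\int X_\sigma(x+y(z))d\mu\lesssim K^{\frac1J+\kappa(s)_+}\Big(\sum_{\sigma'}\Big(\int X_{\sigma'}(x+y(z))d\tilde\nu\Big)^{1/b}\Big)^b.$$
Here $d\tilde\nu=(1+K^{-d}|z|)^{EQ}d\nu$ has mass $O(1)$. Now apply $\la\cdot\ra'$ in the variable $x$. Using (A2) and \eqref{inside} on the left, and (A4) and (A1) on the right, we obtain \eqref{step}.

\medskip\noindent
Step 3. Iteration. Starting with $[0,1]$, we apply \eqref{step} until the intervals are shorter than $K^{d+1}\delta$. This takes at most $J$ rounds. For the final intervals, $X_\sigma\lesssim U_\sigma^r\lesssim K^C\sum_{\theta\subset\sigma}u_\theta^r$. By (A3) and $b\ge1$, it remains to show that
\begin{equation}\label{prod}
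\prod_{s\in\{1,K^{-1},\dots,K\delta\}}K^{\kappa(s)_+}\le\max_{\delta\le s\le1}\frac{\Psi(s)}{\Psi(\delta)}.
\end{equation}
Let $\tilde V(s)=\prod_{i=1}^d\min(R_i,\delta^{-1}s^{1-i})$, so that $\tilde V(\delta)=V(\delta)$. When $s$ is replaced with $s/K$, the $i$th factor grows by at most $K^{i-1}$, and it does not change if $i>k(s)$. Thus
$$K^{\kappa(s)}\le K^{r-b}\,\frac{\tilde V(s)}{\tilde V(s/K)}.$$
As $s$ decreases, $k(s)$ does not increase, so $\kappa(s)$ does not decrease. The positive exponents in \eqref{prod} are therefore those with $s\le s_0$, for some $s_0\in[\delta,1]$ of the form $K^{-i}$. By telescoping, the product is at most
\begin{equation}\label{tele}
(s_0/\delta)^{r-b}\,\tilde V(s_0)/V(\delta).
\end{equation}
If $r=p-d$, we use $\tilde V(s_0)\le(s_0/\delta)^dV(s_0)$ to bound \eqref{tele} by $\Psi(s_0)/\Psi(\delta)$. If $r=p/2$, let $s_1=\sqrt{s_0\delta}$. For $i\ge2$ we have $\delta^{-1}s_0^{1-i}\le s_1^{-i}$, so $\tilde V(s_0)\le(s_1/\delta)V(s_1)$. Since $b\ge1$, \eqref{tele} is at most
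$$(s_1/\delta)^{p-2b+1}V(s_1)/V(\delta)\le\Psi(s_1)/\Psi(\delta).$$
This proves \eqref{prod} and the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

We use induction on $d$. For $d=0$ the statement reads $|\sum a_t|^p\lesssim N^{p-b}\|a\|_{l^q}^p$, which is H\"older's inequality. Let $d\ge1$.

Consider the family consisting of the given curve and all its rescalings. By Lemma \ref{resc}, it is closed under rescaling and its members are uniformly admissible. Let $\Dc(N)$ be the smallest constant such that
$$\la|f|^p\ra\le\Dc(N)B\|a\|_{l^q}^p$$
for all curves in this family, all $R_1\ge\dots\ge R_d>0$, all $\frac1N$-separated $T$ and all $a$. Since $B\ge1$, we have $\Dc(N)\lesssim N^p$.

Fix integers $1\le j_1<j_2<J$, to be chosen at the end. Let $K=\lceil N^{1/J}\rceil$. We assume that $N$ is large in terms of $J$. In particular, $K^{J-1}\le N\le K^J$. Write $\Dc_i=\max_{i\le j<J}\Dc(NK^{-j})$. We will prove that
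\begin{equation}\label{rec}
\Dc(N)\lesssim\Dc(N/K)+K^{Cj_2}+K^{Cj_1}\Dc_{j_2}+K^C\Dc_{j_1}.
\end{equation}
Normalize $\|a\|_{l^q}=1$, so that $\|a\|_{l^2}^p\lesssim N^{\frac p2-b}\le B$.

\medskip\noindent
Step 1. The use of smaller scales. Let $\theta$ have length $\delta\in[\frac1N,1]$. Then $|f_\theta(x)|=|\tilde f(M_\theta^Tx)|$, where $\tilde f$ is a sum associated with $\Phi_\theta$ and a $\frac1{N\delta}$-separated set. By \eqref{box}, $M_\theta^T\Omega\subset CD_\delta\Omega$. The box $D_\delta\Omega$ has the same volume as $M_\theta^T\Omega$, and its sides $R_i\delta^i$ are nonincreasing. Therefore
\begin{equation}\label{ind}
\la|f_\theta|^p\ra\lesssim\Dc(N\delta)B_\delta\|a\|_{l^q(\theta)}^p,\qquad B_\delta=(N\delta)^{\frac p2-b}+\max_{\frac1N\le s'\le\delta}\frac{\Psi(s')}{\Psi(1/N)}.
\end{equation}
We claim that
\begin{equation}\label{conc}
\frac{\Psi(s)}{\Psi(\delta)}B_\delta\le2B,\qquad\delta\le s\le1.
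\end{equation}
The reason is that $\log\Psi$ is a concave function of $\log s$. For $\frac1N\le s'\le\delta$, concavity gives $\Psi(s)\Psi(s')/\Psi(\delta)\le\Psi(ss'/\delta)$, and $ss'/\delta\in[\frac1N,1]$. This handles the second term of $B_\delta$. If the first term is the larger one, then $\Psi(\delta)/\Psi(1/N)<(N\delta)^{\frac p2-b}$. Concavity then forces $\Psi(s)/\Psi(\delta)\le(s/\delta)^{\frac p2-b}$, and \eqref{conc} follows since $(Ns)^{\frac p2-b}\le B$.

Let $r$ be as in Proposition \ref{high}. Since $\frac p2\le r\le p$,
$$\varphi(v)^r\le v^{p-r}(\Lambda\sqrt v)^{2r-p}=\Lambda^{2r-p}v^{p/2}.$$
When $\Lambda=\infty$ we only use $r=p/2$, and read $\Lambda^{0}$ as $1$. Define
$$P_j=\{g_j\ge C_0C_1g_{j+1}\}.$$
By Lemma \ref{low}, $g_j\ge C_1\Ac_{j+1}g_j$ on $P_j$. We apply Proposition \ref{high} to $u_\theta=\varphi(S_\theta)$, followed by \eqref{Sprop}, \eqref{ind} and \eqref{conc}. As $\sum_\theta\|a\|_{l^q(\theta)}^{p/b}=1$, we obtain
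\begin{equation}\label{key}
\la1_{P_j}g_j^r\ra\lesssim K^C\Lambda^{2r-p}\Dc(NK^{-j})B,\qquad j<J.
\end{equation}

\medskip\noindent
Step 2. Thin boxes. Suppose that $R_d<K^{j_2}$. For fixed $x_d$, $f$ is an exponential sum associated with the admissible curve $(\phi_1,\dots,\phi_{d-1})$, whose coefficients have moduli $|a_t|$. We apply the theorem in dimension $d-1$, with $\epsilon=1/J$. The $d$th factor in $V(s)/V(1/N)$ is at least $K^{-j_2}$, so
$$\la|f|^p\ra\lesssim K^{j_2+1}B.$$
This is acceptable for \eqref{rec}. From now on $R_d\ge K^{j_2}$. Let $j_0$ be the largest $j\le J$ with $K^j\le R_d$, so that $j_0\ge j_2$.

\medskip\noindent
Step 3. The square function at the scale of the shortest side. Put
$$S=\|a\|_{l^2}^2+\sum_{\theta\in\Ic_{j_0}}S_\theta.$$
In this step we take $\Lambda=\infty$. Each interval in $\Ic_J$ contains $O(1)$ points of $T$, so $g_J\lesssim\|a\|_{l^2}^2$. Given $x$, choose $j\in[j_0,J]$ that maximizes $(C_0C_1)^jg_j(x)$. Then $g_{j_0}(x)\lesssim g_j(x)$, and either $j=J$ or $x\in P_j$. Thus
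$$S^{p/2}\lesssim\|a\|_{l^2}^p+\sum_{j_0\le j<J}1_{P_j}g_j^{p/2}.$$
By \eqref{key} with $r=p/2$,
\begin{equation}\label{Sbound}
\la S^{p/2}\ra\lesssim(1+K^C\Dc_{j_2})B.
\end{equation}

\medskip\noindent
Step 4. Reduction to broad points. We use the decomposition of Bourgain and Guth \cite{BG}. Call $\tau\in\Ic_1$ significant at $x$ if $|f_\tau(x)|\ge|f(x)|/(2K)$. The other intervals contribute at most $|f(x)|/2$. If fewer than $2d-1$ intervals are significant, then $|f(x)|\le4d\max_\tau|f_\tau(x)|$. Otherwise there are $d$ significant intervals that are pairwise nonadjacent.

Given pairwise nonadjacent $\tau_1,\dots,\tau_d\in\Ic_1$ and powers of two $\lambda,G$ with
\begin{equation}\label{lamG}
\lambda^2\ge K^{j_1+1}G,
\end{equation}
let $Z$ be the set of $x$ such that
$$\lambda\le|f(x)|<2\lambda,\qquad\min_i|f_{\tau_i}(x)|\ge\frac\lambda{2K},\qquad\frac G2<S(x)\le G.$$
If $Z\ne\emptyset$, then $\|a\|_{l^2}^2\le G\le\lambda^2\le(N+1)\|a\|_{l^2}^2$. So there are $\lesssim K^d(\log N)^2\lesssim K^{d+1}$ nonempty sets $Z$. We have the pointwise bound
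$$|f|^p\lesssim\sum_{\tau\in\Ic_1}|f_\tau|^p+K^{Cj_1}S^{p/2}+\sum_Z\lambda^p1_Z.$$
By \eqref{ind}, $B_{1/K}\le B$ and $q\le p$, the first term contributes $O(\Dc(N/K)B)$ to $\la|f|^p\ra$. The second is controlled by \eqref{Sbound}. To prove \eqref{rec}, it remains to show that for each $Z$,
\begin{equation}\label{goal}
\lambda^p\la1_Z\ra\lesssim K^C\Dc_{j_1}B.
\end{equation}

\medskip\noindent
Step 5. Selection of a scale. Fix $Z$, and from now on take
$$\Lambda=K^3G/\lambda,\qquad r=\max(\tfrac p2,p-d).$$
Let $C_2=C_2(d,A)$ be large, and let $x\in Z$. Then $g_{j_0}(x)\le S(x)\le G$. On the other hand, separate the $\theta\in\Ic_{j_1}$ with $S_\theta(x)>\Lambda^2$ from the others. By \eqref{Sprop} and Cauchy--Schwarz,
$$\lambda\lesssim\sum_{\theta\in\Ic_{j_1}}S_\theta(x)^{1/2}\le\frac{g_{j_1}(x)}\Lambda+K^{j_1/2}g_{j_1}(x)^{1/2}.$$
If $g_{j_1}(x)\le C_2^JG$, then by \eqref{lamG} the right hand side is $O(K^{-1/2}\lambda)$. This is impossible for large $N$. Hence there is a largest $j\le j_0$ with $g_j(x)>C_2^{j_0-j}G$, and it satisfies $j_1\le j<j_0$. Let $Z_j$ be the set of $x\in Z$ that give this value of $j$. Maximality and Lemma \ref{low} show that
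\begin{equation}\label{stop}
g_j(x)>C_2g_{j+1}(x),\qquad G\le g_j(x)\lesssim KG,\qquad x\in Z_j.
\end{equation}

Tile $\R^d$ with axis parallel cubes $\Delta$ of side length $K^j$, and let $Z_j^+$ be the union of those that meet $Z_j$. On each cube, the functions $S_\theta$ with $\theta\in\Ic_j$, as well as $g_j$ and $g_{j+1}$, vary by a factor that depends only on $d$ and $A$. If $C_2$ is large enough, \eqref{stop} gives $Z_j^+\subset P_j$, and $g_j\gtrsim G$ on $Z_j^+$. By \eqref{key},
\begin{equation}\label{cubes}
\la1_{Z_j^+}\ra\lesssim K^CG^{-r}\Lambda^{2r-p}\Dc_{j_1}B.
\end{equation}

\medskip\noindent
Step 6. The estimate inside a cube. Let $x_0\in\Delta\cap Z_j$. Call $\theta\in\Ic_j$ large if $S_\theta(x_0)>\Lambda^2$, and small otherwise. By \eqref{Sprop} and \eqref{stop}, on $\Delta$ we have
$$\sum_{\theta\text{ large}}|f_\theta|\lesssim\sum_{\theta\text{ large}}S_\theta(x_0)^{1/2}\le\frac{g_j(x_0)}\Lambda\lesssim\frac\lambda{K^2}.$$
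Let $F_i$ be the sum of $f_\theta$ over the small $\theta\subset\tau_i$. For large $N$ it follows that $|F_i|\ge\lambda/(4K)$ on $\Delta\cap Z_j$. Also,
$$\sum_{\theta\text{ small}}S_\theta(x_0)\le g_j(x_0)\lesssim KG.$$
Lemma \ref{multi} and Chebyshev's inequality now give
$$|\Delta\cap Z_j|\lesssim K^C(G/\lambda^2)^d|\Delta|\le K^C(G/\lambda^2)^{p-r}|\Delta|,$$
where we used $p-r\le d$ and $G\le\lambda^2$. Since $K^j\le R_d$, the cubes that meet $y+\Omega$ lie in $y+3\Omega$. Summing over them and using \eqref{cubes}, we find
$$\lambda^p\la1_{Z_j}\ra\lesssim K^C\lambda^p\Big(\frac G{\lambda^2}\Big)^{p-r}G^{-r}\Lambda^{2r-p}\Dc_{j_1}B=K^C\Big(\frac{\lambda\Lambda}G\Big)^{2r-p}\Dc_{j_1}B.$$
As $\lambda\Lambda/G=K^3$, summing in $j$ proves \eqref{goal}, and with it \eqref{rec}.

\medskip\noindent
Step 7. Conclusion. Let $0<\epsilon<1$, and let $C\ge1$ be the exponent in \eqref{rec}. It does not depend on $j_1,j_2,J$. Choose these parameters in turn so that
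$$\epsilon j_1\ge C+1,\qquad\epsilon j_2\ge Cj_1+1,\qquad\epsilon J\ge2Cj_2.$$
Suppose that $\Dc(N')\le C_*(N')^\epsilon$ for $1\le N'\le N/2$, with $C_*\ge1$. Then \eqref{rec} gives
$$\Dc(N)\lesssim C_*N^\epsilon\big(K^{-\epsilon}+N^{-\epsilon/2}+K^{-1}\big),$$
with an implicit constant independent of $C_*$. So $\Dc(N)\le C_*N^\epsilon$ once $N\ge N_0$, where $N_0$ does not depend on $C_*$. We choose $C_*$ large enough to cover $N\le N_0$. By induction, $\Dc(N)\lesssim_\epsilon N^\epsilon$ for all $N$. \qed

\section{Lower bounds and the proof of Theorem \ref{four}}\label{sfour}

We first compute the contribution of a single arc.

\begin{pr}\label{lower}
In the setting of Theorem \ref{main}, let $N$ be an integer, let $T=N^{-1}\Z\cap I$, and let $\Omega$ be centered at the origin. Assume that for some $0\le k\le d$ we have $\phi_i(t)=t^i$ and $R_i\ge N^i$ for $i\le k$, while $R_i\le N^i$ for $i>k$. Then for each closed interval $\tau\subset I$ of length $s\ge\frac1N$,
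$$\frac1{|\Omega|}\int_\Omega\Big|\sum_{t\in T\cap\tau}e(x\cdot\Phi(t))\Big|^pdx\gtrsim(Ns)^p\frac{V(s)}{V(1/N)}.$$
\end{pr}
\begin{proof}
For a small constant $c$, let
$$\Sigma=\{x:\ |(L(t_\tau)^Tx)_i|\le c\min(R_i,s^{-i}),\ 1\le i\le d\}.$$
Then $|\Sigma|\sim V(s)$, and $\Sigma\subset\frac12\Omega$ by \eqref{box}. On $\Sigma$ the phases differ from $x\cdot\Phi(t_\tau)$ by $O(c)$, so the sum has size $\gtrsim Ns$. The sum is periodic with respect to the lattice spanned by $N^ie_i$, $i\le k$. If $\ell$ is a nonzero lattice point and $\ell_i$ is its last nonzero coordinate, then $|(L(t_\tau)^T\ell)_i|=|\ell_i|\ge N^i\ge s^{-i}$. So the lattice translates of $\Sigma$ are pairwise disjoint. Finally, $\frac12\Omega$ contains $\gtrsim\prod_{i\le k}R_iN^{-i}=|\Omega|/V(1/N)$ lattice points.
\end{proof}

Random signs produce the term $N^{\frac p2-\frac pq}$ in \eqref{defB}. Thus, under the hypotheses of Proposition \ref{lower}, Theorem \ref{main} is sharp up to $N^\epsilon$ for all $2\le q\le p$.

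We turn to Theorem \ref{four}. Let
$$\Mc(s)=s^{-1}(Ns)^{p-3}\min(1,N^{-\alpha}s^{-3})\min(1,N^{-\beta}s^{-4}).$$
On $[\frac1N,1]$, $\log\Mc(s)$ is piecewise linear in $\log s$. Its maximum is attained at one of the points $1,N^{-\beta/4},N^{-\alpha/3},N^{-1}$. The first three give the last three terms of $\Mc$, and $\Mc(1/N)=N\le N^{p/2}$. Hence
\begin{equation}\label{Ms}
\Mc\sim N^{p/2}+\max_{\frac1N\le s\le1}\Mc(s).
\end{equation}
The leading minors for the curve $(t,t^2,\phi_3,\phi_4)$ are $1$, $2$, $2\phi_3^{(3)}$ and twice the expression in \eqref{tors}. So the curve is admissible on each closed interval where $\phi_3^{(3)}$ has no zero. By \eqref{tors}, the zeros of $\phi_3^{(3)}$ are simple, and therefore finite in number.

\begin{proof}[Proof of the upper bound]
We split $[\frac12,1]$ into pieces of three kinds:
\begin{itemize}
\item $O(1)$ fixed intervals whose closures contain no zero of $\phi_3^{(3)}$;
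\item $O(\log N)$ intervals $t_0\pm[\frac\rho2,\rho]$, where $t_0$ is a zero, $\rho\ge\frac1N$ is dyadic, and $|\phi_3^{(3)}(t)|\sim\rho$ on the interval;
\item the $O(\frac1N)$-neighborhoods of the zeros, which contribute $O(1)$ terms.
\end{itemize}
By the triangle inequality, it suffices to treat one piece.

Consider a piece of the second kind, and write $t=t_0+\rho\bar t$. Let $\tilde\phi_3(\bar t)$ and $\tilde\phi_4(\bar t)$ be obtained from $\phi_3(t_0+\rho\bar t)$ and $\phi_4(t_0+\rho\bar t)$ by removing their quadratic Taylor polynomials at $\bar t=0$, and dividing by $\rho^4$ and $\rho^3$, respectively. On $\pm[\frac12,1]$ these functions have $C^5$ norms $O(1)$, and $|\tilde\phi_3^{(3)}|\sim1$. The expression in \eqref{tors} is unchanged. So $(\bar t,\bar t^2,\tilde\phi_3,\tilde\phi_4)$ is admissible, uniformly in $\rho$. Up to a term independent of $\bar t$, the phase is
$$y_1\bar t+y_2\bar t^2+\rho^4x_3\tilde\phi_3(\bar t)+\rho^3x_4\tilde\phi_4(\bar t).$$
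For fixed $x_3,x_4$, the map $(x_1,x_2)\mapsto(y_1,y_2)$ is affine and invertible. By periodicity, the average over $(x_1,x_2)\in[0,1]^2$ is the limit as $R\to\infty$ of the averages over $(y_1,y_2)\in[0,R]^2$.

We are led to boxes with sides $R,R,N^\alpha\rho^4,N^\beta\rho^3$. By (A3), we may shorten the last side to $N^\beta\rho^4$, which makes the sides nonincreasing. Now apply Theorem \ref{main} with $q=p$ and with $N\rho$ in place of $N$. There are $O(N\rho)$ terms, and $N^\alpha\rho^4\le(N\rho)^3$, $N^\beta\rho^4\le(N\rho)^4$. Writing the parameter in \eqref{defB} as $s/\rho$, we bound the average by $N^\epsilon$ times
$$(N\rho)^{p/2}+\max_{\frac1N\le s\le\rho}\frac\rho s(Ns)^{p-3}\min(1,\rho^{-1}N^{-\alpha}s^{-3})\min(1,N^{-\beta}s^{-4}).$$
By \eqref{Ms}, this is $O(\Mc)$. For pieces of the first kind the same argument applies, with $t_0=0$, $\rho=1$ and $\tilde\phi_k=\phi_k$.
\end{proof}

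\begin{proof}[Proof of the lower bound]
For $a_n=1$, Parseval's identity in $x_1$ and H\"older's inequality give the lower bound $N^{p/2}$.

Next fix a closed interval $I\subset[\frac12,1]$ where $\phi_3^{(3)}$ has no zero, and let $s\in[\frac1N,1]$. If $s|I|/2<\frac1N$, then $\Mc(s)\lesssim N\le N^{p/2}$ and there is nothing to prove. Otherwise choose $\gtrsim1/s$ pairwise disjoint closed intervals $\tau\subset I$ of length $s|I|/2$. We rescale $x_1,x_2$ by $N,N^2$, use periodicity, and modulate the coefficients. This replaces the domain with the centered box $\Omega$ with sides $N^3,N^3,N^\alpha,N^\beta$.

Let $f_\tau=\sum_{n/N\in\tau}e(x\cdot\Phi(n/N))$, where $\Phi=(t,t^2,\phi_3,\phi_4)$. By Proposition \ref{lower} with $k=2$, the average of $|f_\tau|^p$ over $\Omega$ is $\gtrsim s\Mc(s)$. For independent random signs,
$$\mathbb E\Big|\sum_\tau\pm f_\tau\Big|^p\ge\Big(\sum_\tau|f_\tau|^2\Big)^{p/2}\ge\sum_\tau|f_\tau|^p.$$
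So some choice of signs gives an average $\gtrsim\Mc(s)$. We conclude using \eqref{Ms}.
\end{proof}

\section{Auxiliary results}\label{saux}

Both lemmas below are classical. We include proofs, since we need to know that the losses are polynomial in $K$.

\begin{lem}\label{det}
Let $\Phi$ be admissible. For $t_1<\dots<t_d$, the determinant $\det(\Phi'(t_1),\dots,\Phi'(t_d))$ has constant sign, and its absolute value is $\gtrsim\prod_{i<j}(t_j-t_i)$.
\end{lem}
\begin{proof}
We prove this with $\phi_1',\dots,\phi_d'$ replaced by any functions $\gamma_1,\dots,\gamma_d$ with bounded $C^{d-1}$ norms, whose Wronskians $\mathcal W(\gamma_1,\dots,\gamma_k)$, $k\le d$, are bounded away from zero. The case $d=1$ is clear. The functions $\tilde\gamma_i=(\gamma_{i+1}/\gamma_1)'$ satisfy the same hypotheses in dimension $d-1$, because
$$\mathcal W(\tilde\gamma_1,\dots,\tilde\gamma_{k-1})=\gamma_1^{-k}\mathcal W(\gamma_1,\dots,\gamma_k).$$
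Dividing the $j$th column by $\gamma_1(t_j)$ and subtracting consecutive columns gives
$$\det(\gamma_i(t_j))=\prod_{j=1}^d\gamma_1(t_j)\int_{[t_1,t_2]\times\dots\times[t_{d-1},t_d]}\det(\tilde\gamma_i(s_j))\,ds.$$
By induction, the integrand has constant sign and absolute value $\gtrsim\prod_{i<j}(s_j-s_i)$. The integral of this product is $\frac1{(d-1)!}\prod_{i<j}(t_j-t_i)$.
\end{proof}

\begin{lem}\label{multi}
Let $\tau_1,\dots,\tau_d\in\Ic_1$ be pairwise nonadjacent, and let $j\ge1$. For each $i$, let $\Theta_i$ be a collection of intervals $\theta\in\Ic_j$ contained in $\tau_i$. If $\Delta$ is a cube of side length $K^j$ and $x_0\in\Delta$, then
$$\frac1{|\Delta|}\int_\Delta\prod_{i=1}^d\Big|\sum_{\theta\in\Theta_i}f_\theta\Big|^2\lesssim K^C\prod_{i=1}^d\sum_{\theta\in\Theta_i}S_\theta(x_0).$$
\end{lem}
\begin{proof}
Let $t_i,t_i'\in\tau_i$. Then $\sum_i(\Phi(t_i)-\Phi(t_i'))=\sum_i(t_i-t_i')v_i$, where $v_i$ is an average of $\Phi'$ over a subinterval of $\tau_i$. By multilinearity and Lemma \ref{det}, $|\det(v_1,\dots,v_d)|\gtrsim K^{-d(d-1)/2}$. Hence
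\begin{equation}\label{sep}
\Big|\sum_i\Phi(t_i)-\sum_i\Phi(t_i')\Big|\gtrsim K^{-d(d-1)/2}\max_i|t_i-t_i'|.
\end{equation}
Let $\delta=K^{-j}$, and let $\eta$ be a Schwartz function with compact spectrum and $|\eta|\ge1$ on $B(0,\sqrt d)$. For $\theta_i\in\Theta_i$, the function $\eta(\delta(x-x_0))\prod_if_{\theta_i}(x)$ has spectrum within $O(\delta)$ of $\sum_i\Phi(t_{\theta_i})$. By \eqref{sep}, these sets overlap at most $O(K^C)$ times. Plancherel's theorem bounds the integral over $\Delta$ by a constant times
$$K^C\sum_{\theta_1,\dots,\theta_d}\int|\eta(\delta(x-x_0))|^2\prod_{i=1}^d|f_{\theta_i}(x)|^2dx.$$
To finish, note that $|f_\theta(x)|^2\lesssim(1+\delta|x-x_0|)^ES_\theta(x_0)$, by \eqref{Sprop} and the fact that $S_\theta$ is $\theta$-moderate.
\end{proof}

\end{document}
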